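\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\SL{{\rm SL}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[First non-zero coefficients modulo $2$ and $3$]{First non-zero coefficients of mock theta functions and weakly holomorphic modular forms in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahlgren and Kim showed that the coefficients of Ramanujan's mock theta functions $f(q)$ and $\omega(q)$ do not vanish identically modulo $3$ on any progression $mn+t$. We estimate how soon a non-zero value appears. For every modulus $m$, one appears with $n\le m^{4/3+\epsilon}$ for all but $o(m)$ residues $t$. For almost all prime moduli, one appears with $n\le m^{5/2+\epsilon}$ for every $t$. The same estimates hold modulo $2$ and $3$ for a class of weakly holomorphic modular forms which includes the generating function for partitions.
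\end{abstract}

\maketitle

\section{Introduction}
The study of congruences for the coefficients of modular forms began with the partition function $p(n)$ and with Ramanujan's discovery that $p(5n+4)\equiv0\pmod 5$. Ono \cite{Ono00} and Ahlgren and Ono \cite{AO} found congruences of this shape for each modulus prime to $6$. The primes $2$ and $3$ are different: Radu \cite{Radu} showed that $p(n)$ satisfies no linear congruence modulo either one.

Ahlgren and Kim \cite{AK} carried Radu's theorem over to the mock theta functions
\begin{align*}
f(q)&=\sum_{n\ge0}a(n)q^n=\sum_{n\ge0}\frac{q^{n^2}}{(1+q)^2(1+q^2)^2\cdots(1+q^n)^2},\\
\omega(q)&=\sum_{n\ge0}c(n)q^n=\sum_{n\ge0}\frac{q^{2n^2+2n}}{(1-q)^2(1-q^3)^2\cdots(1-q^{2n+1})^2}.
\end{align*}
For $0\le t<m$, let $n_f(m,t)$ be the least $n$ with $a(mn+t)\not\equiv0\pmod3$, and define $n_\omega(m,t)$ in the same way using $c(n)$. Theorems~1 and~2 of \cite{AK} say that these numbers are always finite. Congruences modulo larger primes have since been studied by Andersen \cite{Andersen}, Garthwaite and Jameson \cite{GJ}, and W.~Wang \cite{WWang}.

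Recent quantitative work has been concerned mainly with counting non-zero coefficients; see Bella\"iche, Green and Soundararajan \cite{BGS}, Ono and Swaminathan \cite{OS}, and L.~Wang \cite{LWang}. Wang proves that $p(n)$ takes each parity $\gg X^{4/5}/\log X$ times up to $X$, and his main lemma bounds the first exponents in residue classes modulo a power of $2$. For a general modulus $m$, Ono \cite{Ono96} showed that the first odd value of $p(n)$ in a residue class, if there is one, has index $O(m^7)$.

We consider the size of $n_f(m,t)$ and $n_\omega(m,t)$. The valence formula leads to a bound of order about $m^3$. Combining it with Wang's method lowers this to $m^{8/3+\epsilon}$ for every residue and to $m^{5/3+\epsilon}$ for almost every residue (see \eqref{product} below). Our results go beyond both of these exponents.

\begin{theorem}\label{thm1}
Let $g$ be $f$ or $\omega$, and let $\epsilon>0$. For every positive integer $m$ and every $x\ge1$ we have
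\[
\#\{t \bmod m:\ n_g(m,t)>x\}\ll_\epsilon \frac{m^{5/3+\epsilon}}{\sqrt x}.
\]
In particular, $n_g(m,t)\le m^{4/3+\epsilon}$ for all but $o(m)$ residues $t$ as $m\to\infty$.
\end{theorem}

For large $x$ the bound is less than $1$, so Theorem~\ref{thm1} contains the two theorems of Ahlgren and Kim. The next result has no exceptional residues.

\begin{theorem}\label{thm2}
Let $g$ be $f$ or $\omega$. For every $\epsilon>0$ there is a $\delta>0$ such that all but $O_\epsilon(Y^{1-\delta})$ of the primes $m\le Y$ satisfy
\[
n_g(m,t)\le m^{5/2+\epsilon}\qquad\text{for every $t$}.
\]
\end{theorem}

Both results extend to modular forms of the type considered in \cite{AK}. Let $\eta(z)=q^{1/24}\prod(1-q^n)$, where $q=e^{2\pi iz}$. For $B\in\Z$ and $k\in\frac12\Z$ set
\[
\mathcal S(B,k,R,\chi):=\eta^B\cdot M_k^!(\Gamma_0(R),\chi).
\]
If $g=q^{B/24}\sum a_g(n)q^n$ belongs to this space and $\ell$ is a given prime, let $n_g(m,t)$ be the least integer $n$ with $a_g(mn+t)\not\equiv0\pmod\ell$.

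\begin{theorem}\label{thm3}
Let $\ell\in\{2,3\}$ and suppose that $\ell\nmid BR$. Let $g\in\mathcal S(B,k,R,\chi)$ have $\ell$-integral rational coefficients, a pole at infinity, and leading coefficient $1$. Then the conclusions of Theorems~\ref{thm1} and~\ref{thm2} hold for $g$ modulo $\ell$, for moduli $m$ prime to $R$. The implied constants depend on $g$ and $\epsilon$.
\end{theorem}

\begin{corollary}\label{cor}
Let $g=\prod_{d\mid R}\eta(dz)^{r_d}$ and $B=\sum d\,r_d$. Let $\ell\in\{2,3\}$, and suppose that $B<0$ and $\ell\nmid B$. Then the same conclusions hold for $g$ modulo $\ell$, for moduli $m$ which share no prime other than $\ell$ with $R$.
\end{corollary}

\begin{example}
The function $\eta^{-k}$ generates the $k$-colored partitions. Corollary~\ref{cor} applies to it, with no restriction on $m$, whenever $\ell\nmid k$. For instance, all but $o(m)$ of the classes modulo $m$ contain an $n\le m^{7/3+\epsilon}$ with $3\nmid p(n)$, and also such an $n$ with $p(n)$ odd.
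\end{example}

\begin{example}
The function $\eta(z)^{-1}\eta(2z)^{-1}$ generates the cubic partitions. Here $B=-3$, and Corollary~\ref{cor} applies for $\ell=2$ and all $m$.
\end{example}

\begin{remark}
The natural goal is the bound $m^{1+\epsilon}$ for all $m$ and $t$, and we do not reach it. A method which applies equally to theta series can give no smaller exponent, since $\eta$ has only $O(\sqrt{mx})$ non-zero coefficients up to $mx$. We obtain the exponent $1+\epsilon$ for almost all $t$ only when $m$ is divisible by a large power of $\ell$.
\end{remark}

As in \cite{Radu} and \cite{AK}, non-vanishing comes from a pole at some cusp together with a theorem of Deligne and Rapoport. For quantitative purposes this pole is also the main obstacle, since it enters once for each residue class when the subseries are multiplied together. From \cite{LWang} we take the idea of splitting a series into classes modulo a power of $\ell$, at a cost which does not depend on its poles. For Theorem~\ref{thm1} we replace the product by a determinant, to which the largest pole contributes only once, and we use that same pole to prove that the matrix has nearly full rank. For Theorem~\ref{thm2} we remove the poles by linear algebra.

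Section~2 contains the background which we need. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~3 and~4, and Theorem~\ref{thm3} and its corollary are deduced in Section~5.

\section{Preliminaries}
Throughout, $\ell\in\{2,3\}$. Set $\kappa=8$ if $\ell=2$ and $\kappa=3$ if $\ell=3$, so that the squares in $\Z_\ell^\times$ form the group $1+\kappa\Z_\ell$. Fix a prime $\lambda$ of $\overline\Q$ above $\ell$, with residue field $\F$. Congruences between series are taken modulo $\lambda$, and $\ord H$ denotes the least exponent of $q$ which occurs in the \emph{reduction} of $H$. We write $e(x)=e^{2\pi ix}$, and $\gamma_{ij}$ denotes an entry of the matrix $\gamma$.

By a \emph{form on $\Gamma(L)$} we mean a weakly holomorphic modular form of integral weight on $\Gamma(L)$ whose coefficients are $\lambda$-integral and lie in $\Q(\zeta_n)$ for some $n$ prime to $\ell$. The slash operator is always taken in the weight of the form. We use two known results.

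The first is due to Deligne and Rapoport \cite[VII, Corollary 3.12]{DR}. If $H$ is a form on $\Gamma(L)$ and $\ell^a\,\|\,L$, then for $\gamma\in\Gamma_0(\ell^a)$ the series $H|\gamma$ is $\lambda$-integral, and
\begin{equation}\label{DR}
H|\gamma\equiv0\iff H\equiv0 .
\end{equation}

The second is due to Katz \cite{Katz}. Let $L\ge3$ be prime to $\ell$. Let $\mathcal M_k$ be the space of $q$-expansions of modular forms over $\F$ of weight $k$ and level $L$, with poles allowed at the cusps, and let $\theta=q\,\frac d{dq}$. Then $\mathcal M_k\subseteq\mathcal M_{k+\ell-1}$ and $\theta\mathcal M_k\subseteq\mathcal M_{k+\ell+1}$. Moreover, if $H\in\mathcal M_k$ and $\theta H=0$, then $H=h^\ell$ for some $h\in\mathcal M_{k'}$ with $\ell k'\le k$.

Let $\Delta=\eta^{24}$. Since $E_4\equiv1$, we have $j\equiv\Delta^{-1}$. We say that a series $H$ has \emph{size at most $w$}, where $w\in\Z$, if the reduction of $\Delta^{-w}H$ is integral over $\F[\Delta^{-1}]$. The series of size at most $w$ form a vector space which grows with $w$, and bounds for sizes add under multiplication. If $H\in\mathcal M_k$, then $H^{12}\Delta^{-k}$ is a regular function on an affine modular curve which is finite over the $j$-line. So $H$ has size at most $\lceil k/12\rceil$.

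The following fact is well known; we include the short proof.

\begin{lemma}\label{levelone}
Let $H$ be a form of weight $k\in12\Z$ which is modular on $\Gamma_0(\ell^a)$, where $a\ge1$. Then its reduction lies in $\F[\Delta,\Delta^{-1}]$. If $H$ is holomorphic at the cusps, then its reduction is a polynomial in $\Delta$ of degree at most $\ell^ak/8$.
\end{lemma}

\begin{proof}
If $a\ge2$, then $H^\ell|U_\ell$ has weight $\ell k$ on $\Gamma_0(\ell^{a-1})$, and its reduction is obtained from that of $H$ by applying Frobenius to the coefficients. So we may assume that $a=1$. The function $\phi=(\eta(\ell z)/\eta(z))^{24/(\ell-1)}\in q+q^2\Z[[q]]$ is a Hauptmodul for $\Gamma_0(\ell)$ with its pole at the cusp $0$, and $\phi\equiv\Delta$. Therefore $H\Delta^{-k/12}$ is a Laurent polynomial in $\phi$ with $\lambda$-integral coefficients. In the holomorphic case its exponents lie between $-k/12$ and $\ell k/12$.
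\end{proof}

Let $Q>1$ be a power of $\ell$. If the exponents of $H=\sum h(\mu)q^\mu$ have denominators prime to $\ell$, define
\[
P_{Q,s}H:=\sum_{\mu\equiv s\ (\mathrm{mod}\ Q\Z_\ell)}h(\mu)q^\mu .
\]
The last assertion of the next lemma extends \cite[Lemma 2.5]{LWang}, and the use of digits in its proof comes from there.

\begin{lemma}\label{sections}
Let $H$ be a form of weight $k$ on $\Gamma(L)$, where $\ell\nmid L$. Then $P_{Q,s}H$ is a form on $\Gamma(LQ^2)$, and
\begin{equation}\label{trans}
(P_{Q,s}H)|\gamma=P_{Q,\gamma_{11}^2s}(H|\gamma)\qquad\text{for }\gamma\in\Gamma_0(Q^2).
\end{equation}
The series $P_{Q,0}H$ has size at most $|k|+Q$, and each $P_{Q,s}H$ has size at most $|k|+7Q^2$.
\end{lemma}

\begin{proof}
Take $s\in\Z$ and let $T_x=\smat1{xL/Q}01$. Then
\[
P_{Q,s}H=\frac1Q\sum_{x\bmod Q}e(-sxL/Q)\,H|T_x .
\]
If $\gamma\in\Gamma_0(Q^2)$ and $x\equiv\gamma_{11}^2x'\pmod Q$, then $T_x\gamma T_{x'}^{-1}$ is integral and congruent to $\gamma$ modulo $L$. This gives \eqref{trans}, and with it the first assertion.

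We have $P_{\ell,0}H\equiv H-\theta^{\ell-1}H$. By Katz's theorem this is $h^\ell$, where $h\in\mathcal M_{k'}$ and $\ell k'\le k+\ell^2-1$. By induction, $P_{Q,0}H\equiv h^Q$, where $h\in\mathcal M_{k'}$ and $Qk'\le k+(\ell+1)(Q-1)$. So $P_{Q,0}H$ has size at most $\lceil(k+4Q)/12\rceil\le|k|+Q$. The same bound holds for $P_{Q,0}(\Delta^{-i}H)$ when $i\ge0$.

Modulo $\ell$, the series $\Delta/q$ is a series in $q^\ell$, so $P_{Q,0}\Delta^i\equiv0$ when $Q\nmid i$. The powers $1,\Delta,\dots,\Delta^{Q-1}$ form a basis of $\F((q^{1/L}))$ over $\F((q^{Q/L}))$. It follows that
\[
H\equiv\sum_{i=0}^{Q-1}\Delta^i\,P_{Q,0}(\Delta^{-i}H),\qquad
P_{Q,s}H\equiv\sum_{i=0}^{Q-1}P_{Q,s}(\Delta^i)\,P_{Q,0}(\Delta^{-i}H).
\]
It remains to show that $P_{Q,s}(\Delta^i)$ has size at most $6Q^2$ for $0\le i<Q$.

The holomorphic forms $P_{Q,s}\Delta$ are permuted by $\Gamma_0(Q^2)$. Applying Lemma~\ref{levelone} to their elementary symmetric functions, we see that each has size at most $2Q^2$. If $\ell^v<Q$, then $P_{Q,s}(\Delta^{\ell^v})$ is congruent to zero or to some $(P_{Q/\ell^v,s'}\Delta)^{\ell^v}$, so it has size at most $2Q^2/\ell^v$. Writing $i$ in base $\ell$, we express $P_{Q,s}(\Delta^i)$ as a sum of products of such series, with at most $\ell-1$ factors for each $v$. The total size is at most $2(\ell-1)Q^2\sum_v\ell^{-v}\le6Q^2$.
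\end{proof}

The symbol $\E$ denotes the average over $\gamma\in\Gamma(LQ^2)\backslash\Gamma_0(Q^2)$, where $L$ is a sufficiently divisible integer prime to $\ell$. Probabilities refer to the same set. The residue $\gamma_{11}\bmod Q$ is uniformly distributed in $(\Z/Q\Z)^\times$, the residue $\gamma\bmod L$ is uniformly distributed in $\SL_2(\Z/L\Z)$, and conditions at different primes are independent. The next lemma takes the place of the valence formula.

\begin{lemma}\label{valence}
Let $D\not\equiv0$ be a form on $\Gamma(LQ^2)$, where $\ell\nmid L$. If $D|\gamma$ has size at most $w$ for every $\gamma\in\Gamma_0(Q^2)$, then $\E\ord(D|\gamma)\le w$.
\end{lemma}

\begin{proof}
Let $n$ be the number of cosets. By \eqref{DR} and Lemma~\ref{levelone}, the product $\Phi=\prod_\gamma(D|\gamma)^{12}$ reduces to a non-zero element of $\F[\Delta,\Delta^{-1}]$. It has size at most $12nw$, and $\F[\Delta^{-1}]$ is integrally closed. So $\Delta^{-12nw}\Phi$ reduces to a non-zero polynomial in $\Delta^{-1}$, and $\ord\Phi\le12nw$.
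\end{proof}

Finally, we recall the modular properties of $f$ and $\omega$, which are due to Zwegers \cite{Zwegers} (see \cite[\S\S2--4]{AK}). There are harmonic Maass forms of weight $1/2$,
\[
M(z)=q^{-1/24}f(q)+M^-(z),\qquad \Omega(z)=2q^{2/3}\omega(q)+\Omega^-(z),
\]
whose non-holomorphic parts are supported on the exponents $-(6i+1)^2/24$ and $-(3i+1)^2/3$ respectively, where $i\in\Z$. They satisfy $M(-1/z)=\sqrt{-iz}\,\Omega(z/2)$. Up to roots of unity, $M$ has principal part $q^{-1/24}$ at the cusps with even denominator, and $\Omega$ has principal part $2^{-1/2}q^{-1/48}$ at the cusps with odd denominator. Neither has a pole at any other cusp.

By the formula of Bringmann and Ono \cite{BO} for the multiplier of $M$, the function $\eta M$ has weight one on $\Gamma_0(2)$ with character
\[
\smat abcd\mapsto -i\,(-1)^{(c+1+ad)/2}\,e\!\left(-\tfrac a4+\tfrac{3cd}8\right)\qquad(c>0).
\]
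This character is trivial on $\Gamma(8)$. Applying $z\mapsto-1/(2z)$, we find that $\eta(2z)\Omega(z)$ has weight one on $\Gamma_0(2)$ with a character which is trivial on $\Gamma(16)$. We also recall that the multiplier of $\eta^3$ on $\Gamma(8)$ is $\smat abcd\mapsto\leg cd$.

\section{Proof of Theorem \ref{thm1}}
We isolate the properties which the argument requires. Let $F$ be a weakly holomorphic modular form of weight $k\in\frac12\Z$ with $\ell$-integral rational coefficients, where $k\in\Z$ if $\ell=2$. Set $\varepsilon=0$ if $k\in\Z$ and $\varepsilon=1$ otherwise. Set $c_0=3$ if $\ell=2$ and $c_0=16$ if $\ell=3$. For $g\in\SL_2(\Z)$, the expansion $F|g$ will matter only up to a root of unity. We call $F$ an \emph{eigenvector} for a group if each element of the group multiplies $F$ by a root of unity.

We say that $F$ is \emph{admissible}, with parameters $R$ and $K$, if $\ell\nmid R$ and the following conditions hold.
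\begin{enumerate}
\item $F\eta^{3\varepsilon}$ is a form on $\Gamma(c_0R)$.
\item The exponents of $F$ lie in $\nu+\Z$, where $\nu\in\frac1{24}\Z$ is an $\ell$-adic unit, and
\[
F\equiv\sum_n b(n)q^{\nu+\kappa n}.
\]
\item The set $\mathcal P$ of negative exponents which occur in the reductions of the series $F|g$ is not empty. If $\Pi=-\min\mathcal P$, then $R$, $1/\Pi$ and $\sum_{\mu\in\mathcal P}|\mu|$ are at most $K$.
\item Either
\begin{itemize}
\item[(a)] $F$ is an eigenvector for $\Gamma(R)$, or
\item[(b)] $\ell=3$, $R$ is odd, $F$ is an eigenvector for $\Gamma_0(2)\cap\Gamma(R)$, and the cusps at which $F$ has poles all have denominators of the same parity.
\end{itemize}
\end{enumerate}

The next lemma removes the non-holomorphic parts by passing to a ``good'' progression, as in \cite{AK}.

\begin{lemma}\label{mock}
Let $\ell=3$ and let $p_0\ge5$ be prime. Choose $t_0$ and $t_0'$ with $\leg{1-24t_0}{p_0}=\leg{-3t_0'-2}{p_0}=-1$, and set
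\[
M^*=\sum_{n\equiv t_0\ (p_0)}a(n)q^{n-1/24},\qquad
\Omega^*=\sum_{n\equiv t_0'\ (p_0)}c(n)q^{n+2/3}.
\]
Then $(M^*)^3$ and $(\Omega^*)^3$ are admissible of type {\rm(b)}, with $R=p_0^2$ and $K=p_0^6$. The numbers $b(n)$ are the coefficients of $M^*$ and $\Omega^*$ respectively.
\end{lemma}

\begin{proof}
Condition (2) and the last assertion are clear, with $\nu=-1/8$ and $\nu=2$. By the choice of $t_0$, we have
\[
M^*(z)=\frac1{p_0}\sum_{x\bmod p_0}e\!\left(-\frac{48x(t_0-1/24)}{p_0}\right)M\!\left(z+\frac{48x}{p_0}\right),
\]
and there is a similar formula for $2\Omega^*$.

Conjugation by $z\mapsto z+48x/p_0$ takes a matrix in $\Gamma(p_0^2)$ to an integral matrix in the same class modulo $16$. For $p_0\nmid x$, the quotient $\eta(z+48x/p_0)/\eta(z)$ is a constant multiple of an $\SL_2(\Z)$-conjugate of the modular function $\eta(p_0^2z)/\eta(z)$ on $\Gamma_0(p_0^2)$. So it is invariant under $\Gamma(p_0^2)$. It follows that $\eta M^*$ and $\eta(2z)\Omega^*(z)$ transform on $\Gamma_0(2)\cap\Gamma(p_0^2)$ with the characters of $\eta M$ and $\eta(2z)\Omega(z)$. Since $\eta(z)^3/\eta(2z)^3$ is invariant under $\Gamma(16)$, we obtain (1) and the eigenvector property.

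At any cusp, translation by $48x/p_0$ preserves the parity of the denominator. It multiplies the exponents in the expansion by $p_0^{-2}$, $1$ or $p_0^2$, and it multiplies the coefficients by $\lambda$-units. At each of the cusps $1/(2p_0)$ and $1/p_0$, the factor $p_0^2$ occurs for exactly one $x$. This completes the proof of (4), and shows that $\Pi=p_0^2/8$ for $(M^*)^3$ and $\Pi=p_0^2/16$ for $(\Omega^*)^3$. Since $\mathcal P\subset\frac1{16p_0^2}\Z$, condition (3) follows.
\end{proof}

Let $F$ be admissible and let $m$ be prime to $R$. Write $m=Q_1N$, where $Q_1$ is a power of $\ell$ and $\ell\nmid N$, and set
\[
\psi:=\#\mathbb P^1(\Z/N\Z)=N\prod_{p\mid N}(1+1/p).
\]
Given $X\ge|\nu|$, call a class modulo $m$ \emph{empty} if $b(n)\equiv0$ for all $n\le X$ in the class. Let $\beta$ be the proportion of the classes which are empty.

\begin{proposition}\label{main}
Let $Q$ be a power of $\ell$ which is divisible by $\kappa Q_1$. Then
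\begin{align}
\beta X&\ll K^4\,N\psi\,(Q^2+N/Q),\label{product}\\
\beta^2X&\ll K^8\,m\,(\psi/N)^3\,(Q^2+N/Q)^2,\label{determinant}
\end{align}
where the implied constants depend only on the weight of $F$.
\end{proposition}

We begin with some notation. We may assume that $\beta>0$. In case (b) we replace $m$ by $4m$, which does not change $\beta$; so in that case $4\mid N$. Let $p$ be either $1$ or a prime not dividing $6NR$. Set $L=Np$ and $s_0=\nu/L$, and define
\[
G(z):=F(z/L)\,\eta(z)^{3\varepsilon Q}.
\]
This is a form of weight $O(Q)$ on $\Gamma(c_0RL)$. The exponents in the reduction of $\eta^{3\varepsilon Q}$ are non-negative and divisible by $Q$, so this factor commutes with each $P_{Q,s}$ modulo $\lambda$.

Write $\SL_2(\Z/c_0RL\Z)=\mathcal G_p\times\mathcal G_N\times\mathcal G'$, where the factors correspond to $p$, to the primes dividing $N$, and to the remaining primes. By (4), the form $G$ is an eigenvector for the subgroup
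\[
\mathcal B=\{g:\ g_{12}\equiv0\ (\mathrm{mod}\ L),\ \ g\equiv I\ (\mathrm{mod}\ R)\}.
\]
Let $\sigma$ and $\tau$ run over representatives for the right cosets of $\mathcal B\cap\mathcal G_p$ in $\mathcal G_p$ and of $\mathcal B\cap\mathcal G_N$ in $\mathcal G_N$. These cosets correspond, through their first rows, to the points of $\mathbb P^1(\Z/p\Z)$ and $\mathbb P^1(\Z/N\Z)$. For the point $(1:x)$ we always choose the representative $\smat1x01$, and in $\mathcal G_N$ we call it $\tau_x$.

For $r\bmod N$, let $H_r$ be the part of $G$ which arises from the exponents of $F$ in $\nu+\kappa r+N\Z$. Then
\begin{equation}\label{Hr}
H_r\equiv\eta^{3\varepsilon Q}\sum_{n\equiv r\ (N)}b(n)q^{(\nu+\kappa n)/L}.
\end{equation}
The element $\tau_1$ acts as translation by an integer which is prime to $N$ and divisible by $p$. So there are a root of unity $\zeta$ and a primitive $N$th root of unity $\xi$ with
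\begin{equation}\label{fourier}
G|\tau_x=\zeta^x\sum_{r\bmod N}\xi^{rx}H_r.
\end{equation}
Since $\ell\nmid N$, these relations for $0\le x<N$ can be inverted with $\lambda$-integral coefficients.

For $s$ prime to $\ell$ and $\gamma\in\Gamma_0(Q^2)$, define
\[
\pi_{s,\sigma}(\gamma):=\max\Big(0,\ -\min_\tau\ord\big((P_{Q,s}(G|\sigma\tau))\,|\,\gamma\big)\Big).
\]
The next lemma shows that these poles are small on average, and that one pole dominates the others.

\begin{lemma}\label{poles}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\E\,\pi_{s,\sigma}\le16KN/Q$.
\item[(ii)] There are a number $P\ge L/(4K)$ with $-P\equiv s_0\pmod\kappa$, and a condition on $\gamma\bmod R$ of probability at least $K^{-2}$, with the following property. If $\gamma$ satisfies the condition, then for one pair $(\sigma_\gamma,\tau_\gamma)$ the series $G|\sigma_\gamma\tau_\gamma\gamma$ has order $\varepsilon Q/8-P$, while every other $G|\sigma\tau\gamma$ has order at least $\varepsilon Q/8-P/4$. The representative $\tau_\gamma$ depends only on $\gamma\bmod N$ and is uniformly distributed.
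\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\SL_2(\Z)$ let $a=(g_{11},L)$. Then $\smat100Lg=g'\smat au0{L/a}$ for some $u\in\Z$ and some $g'\in\SL_2(\Z)$ with first column $(g_{11}/a,\ Lg_{21}/a)$. Therefore
\begin{equation}\label{cusp}
G|g=(\text{a $\lambda$-unit})\cdot(F|g')\!\left(\frac{az+u}{L/a}\right)\eta^{3\varepsilon Q}.
\end{equation}
An exponent $\mu$ of $F|g'$ gives rise to the exponent $\mu a^2/L$.

Take $g=\sigma\tau\gamma$ and write $a=a_1a_2$ with $a_1\mid N$ and $a_2\mid p$. Then $a_2$ depends only on $\sigma$ and $\gamma\bmod p$. By \eqref{trans} and \eqref{cusp},
\[
\pi_{s,\sigma}(\gamma)\le\sum_{\mu\in\mathcal P}\sum_{a_1\mid N}\frac{|\mu|\,a_1^2a_2^2}{Np}\cdot
\mathbf 1\big[\gamma_{11}^2s\equiv\mu a_1^2a_2^2/L\ \ (\mathrm{mod}\ Q)\big].
\]
For a given $a_2$, each congruence has probability at most $8/Q$. If $p>1$, then $a_2=p$ with probability $1/(p+1)$, so $\E(a_2^2/p)=1$. Since $\sum_{a_1\mid N}a_1^2\le2N^2$, we obtain (i).

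Set $h=2$ if we are in case (b) and the poles of $F$ are at even denominators, and set $h=1$ otherwise. Let $P=\Pi L/h^2$. The point $(L/h:1)$ is the only point of $\mathbb P^1(\Z/L\Z)$ with $a=L/h$; when $h=2$ this uses $4\mid N$. Let $(\sigma_\gamma,\tau_\gamma)$ be the pair for which $\sigma\tau\gamma$ has this first row. Then $\tau_\gamma$ has the stated distribution.

If $h=1$, then the other pairs have $a\le L/2$. If $h=2$ and $L/a$ is odd, then $g_{11}$ is even, so $g'\infty$ has odd denominator and $F|g'$ has no pole. If $h=2$ and $L/a$ is even, then the other pairs have $a\le L/4$. In each case \eqref{cusp} gives the lower bound $\varepsilon Q/8-P/4$.

By (4), the order of $F|g'$ depends only on the first column of $g'$ modulo $R$ and, in case (b), on the parity of $g'_{21}$. For the pair $(\sigma_\gamma,\tau_\gamma)$ this column is congruent to $(h\gamma_{11}/L,\ h\gamma_{21})$ modulo $R$. In case (b) the entry $g_{21}'=hg_{21}$ has the parity at which the poles occur, since $g_{21}$ is odd. So $\ord(F|g')=-\Pi$ under a condition on $\gamma\bmod R$ of probability at least $R^{-2}$.

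Finally, all exponents in the reduction of $G$ are congruent to $s_0$ modulo $\kappa$. By \eqref{DR} and \eqref{trans}, the same is true of every $G|g$. Thus $-P\equiv s_0\pmod\kappa$.
\end{proof}

By Lemmas~\ref{sections} and~\ref{poles}, we may fix a number
\[
W\asymp K(Q^2+N/Q),\qquad W\ge K(Q^2+N/Q),
\]
which exceeds the sum of $16KN/Q$ and a common bound for the sizes of all the series $P_{Q,s}(G|g)$.

Given $\gamma$, define a class $t_\gamma$ modulo $Q_1$ by
\[
\nu+\kappa t_\gamma\equiv\gamma_{11}^2\nu\pmod{\kappa Q_1}.
\]
It is uniformly distributed and depends only on $\gamma\bmod Q$. Let $\mathcal R_\gamma$ be the set of $r\bmod N$ for which the class $n\equiv r\pmod N$, $n\equiv t_\gamma\pmod{Q_1}$ is empty. Then $\E\,\#\mathcal R_\gamma=\beta N$, and \eqref{Hr} gives
\begin{equation}\label{gain}
\ord P_{Q,\gamma_{11}^2s}H_r\ge X/L\qquad\text{if }r\in\mathcal R_\gamma\text{ and }s\equiv s_0\ \ (\mathrm{mod}\ \kappa Q_1).
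\end{equation}

\begin{proof}[Proof of \eqref{product}]
Take $p=1$, so that $\sigma=I$, and write $\pi=\pi_{s_0,I}$. Define
\[
D:=\prod_{r\bmod N}P_{Q,s_0}H_r.
\]
Choose $\gamma$ which satisfies the condition of Lemma~\ref{poles}(ii) and has $\tau_\gamma=\tau_0$ and $\gamma_{11}^2s_0\equiv-P\pmod Q$. Each $H_r$ is a combination of the $G|\tau_x$ with unit coefficients, so every factor of $D|\gamma$ contains the dominant term. By \eqref{DR} we have $D\not\equiv0$. In particular, $H_r\not\equiv0$ for all $r$.

For every $\gamma$, each factor of $D|\gamma$ has order at least $-\pi(\gamma)$. So $E(\gamma):=\ord(D|\gamma)+N\pi(\gamma)$ is non-negative, and Lemma~\ref{valence} gives $\E E\le NW$.

Suppose that $\gamma\equiv I\pmod R$ and that its component in $\mathcal G_N$ is upper triangular. This has probability at least $1/(16K^3\psi)$. Such a $\gamma$ has the form $\gamma'\tau_x$, where $\gamma'\in\mathcal B$ normalizes the group generated by $\tau_1$. By \eqref{fourier}, the $H_r$ are the eigencomponents of $G$ under this group, so $\gamma$ permutes them up to roots of unity. Now \eqref{trans} and \eqref{gain} give $E(\gamma)\ge\#\mathcal R_\gamma\cdot X/N$. Averaging, we find that $\beta X\le16K^3\psi NW$.
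\end{proof}

\begin{proof}[Proof of \eqref{determinant}]
Choose a prime $p\nmid6NR$ with
\begin{equation}\label{pchoice}
p_1\le p\ll p_1,\qquad\text{where } p_1:=24K^3Q_1(\psi/N)^2\,W/\beta.
\end{equation}
This is possible since $p_1^3>6NR$.

Consider the matrix with entries $P_{Q,s}(G|\sigma\tau)$. Its $\psi$ columns are indexed by $\tau$. Its rows are indexed by the pairs $(s,\sigma)$, where $s$ runs over the classes modulo $Q$ with $s\equiv s_0\pmod{\kappa Q_1}$. Let $\rho$ be the rank of its reduction, and let $D\not\equiv0$ be a minor of order $\rho$, with set of rows $\mathcal I$ and set of columns $\mathcal J$. Define
\[
E(\gamma):=\ord(D|\gamma)+\sum_{(s,\sigma)\in\mathcal I}\pi_{s,\sigma}(\gamma).
\]
By the definition of $\pi_{s,\sigma}$ and Lemma~\ref{valence}, we have
\begin{equation}\label{budget}
E(\gamma)\ge0\qquad\text{and}\qquad\E E\le\psi W.
\end{equation}
We will bound $E$ from below in two ways.

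\smallskip
\emph{Step 1. The rank is nearly full.}
Suppose that $\gamma$ satisfies the condition of Lemma~\ref{poles}(ii), that $\tau_\gamma\notin\mathcal J$, and that $\gamma_{11}^2s_0\equiv-P\pmod{\kappa Q_1}$. These conditions are independent, so together they have probability at least $(\psi-\rho)/(K^2\psi Q_1)$. By the last of them, the matrix has a row $i=(s,\sigma_\gamma)$ with $\gamma_{11}^2s\equiv-P\pmod Q$.

Apply $\gamma$ to every entry of the matrix. In row $i$, let $y$ be the entry in column $\tau_\gamma$. Then $\ord y=\varepsilon Q/8-P$, and the other entries of this row have order at least $\ord y+3P/4$.

If $i\in\mathcal I$, then $E(\gamma)\ge3P/4$, since $\ord y\ge-\pi_i(\gamma)$ and $y$ does not occur in $D|\gamma$. If $i\notin\mathcal I$, we border $D$ by the row $i$ and the column $\tau_\gamma$. The resulting minor has order $\rho+1$, so it is congruent to zero, and by \eqref{DR} this remains true after applying $\gamma$. Expansion along row $i$ gives
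\[
y\cdot(D|\gamma)\equiv\sum_{\tau\in\mathcal J}\pm\,y_\tau\cdot(D_\tau|\gamma),
\]
where the $y_\tau$ are other entries of row $i$ and the $D_\tau$ are minors with set of rows $\mathcal I$. Each $D_\tau|\gamma$ has order at least $-\sum_{\mathcal I}\pi_{s,\sigma}(\gamma)$. So again $E(\gamma)\ge3P/4$.

Since $P\ge Np/(4K)$, we conclude from \eqref{budget} and \eqref{pchoice} that
\begin{equation}\label{rank}
\psi-\rho\le\frac{6K^3Q_1\psi^2W}{Np}\le\frac{\beta N}4.
\end{equation}

\smallskip
\emph{Step 2. Empty classes force $D$ to vanish to high order.}
Suppose that $\gamma\equiv I\pmod R$; this has probability at least $K^{-3}$. Write $\gamma=\gamma_p\gamma_N\gamma'$ according to the three factors of the group, so that $\gamma'\in\mathcal B$. We have $\sigma\gamma_p\in\mathcal B\sigma'$ and $\tau\gamma_N\in\mathcal B\tau'$ for certain permutations $\sigma\mapsto\sigma'$ and $\tau\mapsto\tau'$. Thus $G|\sigma\tau\gamma$ equals $G|\sigma'\tau'$ multiplied by one root of unity which is independent of $\tau$ and another which is independent of $\sigma$. Up to a root of unity, $D|\gamma$ is therefore a maximal minor of the $\rho\times\psi$ matrix
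\[
\Big(P_{Q,\gamma_{11}^2s}(G|\sigma'\tau)\Big)_{(s,\sigma)\in\mathcal I,\ \tau}.
\]

Using \eqref{fourier} and the fact that $\sigma'$ commutes with $\tau_x$, replace the $N$ columns $\tau_x$ by the $N$ columns with entries $P_{Q,\gamma_{11}^2s}(H_r|\sigma')$. This column operation and its inverse are $\lambda$-integral. So the entries in row $(s,\sigma)$ still have order at least $-\pi_{s,\sigma}(\gamma)$, and $D|\gamma$ is a $\lambda$-integral combination of the maximal minors of the new matrix.

Let $v(\gamma)$ be the number of rows in $\mathcal I$ for which $\sigma'$ corresponds to the point $(0:1)$. In every other row $\sigma'$ acts as a translation. By \eqref{gain}, the entries of such a row in the columns $r\in\mathcal R_\gamma$ have order at least $X/L$. A maximal minor omits $\psi-\rho$ columns, so each of its terms contains at least $\#\mathcal R_\gamma-(\psi-\rho)-v(\gamma)$ of these entries. Therefore
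\[
E(\gamma)\ge\big(\#\mathcal R_\gamma-(\psi-\rho)-v(\gamma)\big)\,\frac X{Np}.
\]
The quantities $\#\mathcal R_\gamma$ and $v(\gamma)$ are independent of $\gamma\bmod R$. Their averages are $\beta N$ and $\rho/(p+1)\le\beta N/4$. With \eqref{budget} and \eqref{rank}, this gives
\[
\frac1{K^3}\cdot\frac{\beta N}2\cdot\frac X{Np}\le\psi W.
\]
Inserting \eqref{pchoice} and the value of $W$, we obtain \eqref{determinant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $p_0$ be the least prime not dividing $6m$, so that $p_0\ll\log2m$. Let $F$ be the form attached to $g$ in Lemma~\ref{mock}. Take $X=xm$; we may assume that $X\ge|\nu|$, since otherwise $m$ and $x$ are bounded. Every class with $n_g(m,t)>x$ is empty. The quantities $K$ and $\psi/N$ are $O_\epsilon(m^\epsilon)$.

If $Q_1\le m^{1/3}$, let $Q$ be the least power of $\ell$ with $Q\ge\kappa m^{1/3}$. Then $Q^2+N/Q\ll m^{2/3}$, and \eqref{determinant} gives $\beta^2x\ll m^{4/3+\epsilon}$. If $Q_1>m^{1/3}$, let $Q=\kappa Q_1$. Then $N/Q\le Q^2$, and \eqref{product} gives the stronger estimate $\beta x\ll m^{1+\epsilon}$. In both cases $\beta m\ll m^{5/3+\epsilon}x^{-1/2}$.
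\end{proof}

\section{Proof of Theorem \ref{thm2}}
Fix an admissible form $F$; implied constants may now depend on $F$. For $f$ and $\omega$ we use Lemma~\ref{mock} with $p_0=5$. After replacing $R$ by $2R$ in case (b) and enlarging $K$, we may assume that $F$ has type (a). Set
\[
d(n):=24(\nu+\kappa n)\in\Z.
\]
We first show that a supply of early non-zero coefficients controls every progression with the same quadratic character.

\begin{proposition}\label{single}
Let $N$ be a sufficiently large prime. Let $X\ge|\nu|$, and suppose that $b(n)\equiv0$ for all $n\le X$ with $n\equiv t\pmod N$.
\begin{enumerate}
\item[(i)] If $N\mid d(t)$, then $X\ll N^3$.
\item[(ii)] Suppose that $N\nmid d(t)$, and let $Q_1$ be a power of $\ell$. Let $\mathcal N$ be a set of $\rho\ge1$ integers $n\le N/2$ which are distinct modulo $Q_1$ and which satisfy
\[
b(n)\not\equiv0\qquad\text{and}\qquad\leg{d(n)}N=\leg{d(t)}N.
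\]
Then $X\ll N^3(Q_1+N/\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use $G$ and $H_r$ from Section~3 with $p=1$ and $Q=\kappa Q_1$, taking $Q_1=1$ in part (i). Here $\mathcal G_N=\SL_2(\Z/N\Z)$, and $\tau_1$ acts as translation by a multiple of $c_0R$. So it multiplies $H_r$ by $\xi_1^{d(r)}$, where $\xi_1$ is a fixed primitive $N$th root of unity. The form $G$ is an eigenvector for the diagonal subgroup of $\mathcal G_N$. This subgroup therefore permutes the $H_r$ up to roots of unity, and its effect is to multiply $d(r)$ by the non-zero squares modulo $N$. Recall also that $H_t\not\equiv0$ and that $\ord H_t\ge X/N$.

If $N\mid d(t)$, then $H_t$ is an eigenvector for the upper triangular subgroup of $\mathcal G_N$. So $\ord(H_t|\gamma)\ge X/N$ with probability $\gg1/N$. By \eqref{cusp} we always have $\ord(H_t|\gamma)\ge-\Pi N$, and each $H_t|\gamma$ has size $O(1)$. Lemma~\ref{valence} gives $X/N^2\ll N$, which is (i).

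For (ii), let $w$ be a positive multiple of $Q$. Let $\mathcal A$ be the set of integers $1\le i\le w$ for which
\begin{equation}\label{icong}
i+(\nu+\kappa n)/N\equiv0\pmod Q
\end{equation}
for some $n\in\mathcal N$. Then $\#\mathcal A=\rho w/Q$. We seek a form
\[
U=\sum_{i\in\mathcal A}u_i\,\Delta^iE_4^{3(w-i)}\not\equiv0
\]
of level one and weight $12w$ such that
\begin{equation}\label{nopole}
\ord P_{Q,0}\big(U\cdot(G|g)\big)\ge0\qquad\text{for all }g\in\SL_2(\Z).
\end{equation}

If $N\nmid g_{11}$, then $\ord(G|g)\ge-\Pi/N\ge-1$ by \eqref{cusp}, and \eqref{nopole} is automatic. If $N\mid g_{11}$, then $G|g$ is a constant multiple of one of $O(1)$ series $(F|g')(Nz)\,\eta^{3\varepsilon Q}$. The exponents of $U\cdot(G|g)$ then lie in $\frac1{c_0R}\Z$ and, after reduction, are at least $-\Pi N$. Only $O(N/Q)$ of them are negative and divisible by $Q$. Thus \eqref{nopole} consists of $O(N/Q)$ linear conditions over $\F$, and there is a non-zero solution with
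\[
w\ll Q+N/\rho.
\]
We lift each $u_i$ to zero or to a root of unity of order prime to $\ell$.

Let $i$ be least with $u_i\not\equiv0$, and let $n\in\mathcal N$ satisfy \eqref{icong}. Since $n\le N/2$ and $N$ is large, $n$ is the first index in its class modulo $N$ with $b(n)\not\equiv0$. So the leading exponent of $UH_n$ is $i+(\nu+\kappa n)/N+\varepsilon Q/8$, which is divisible by $Q$. Hence $P_{Q,0}(UH_n)\not\equiv0$. Some diagonal element of $\mathcal G_N$ takes $H_n$ to a unit multiple of $H_t$. Lifting it to $\Gamma_0(Q^2)$ and using \eqref{DR} and \eqref{trans}, we find that
\[
D:=P_{Q,0}(UH_t)\not\equiv0.
\]

For every $\gamma\in\Gamma_0(Q^2)$ we have $D|\gamma=P_{Q,0}(U\cdot(H_t|\gamma))$. This has non-negative order by \eqref{fourier} and \eqref{nopole}, and it has size $O(w)$ by Lemma~\ref{sections}. With probability $\gg N^{-2}$ the image of $\gamma$ modulo $c_0RN$ is one of the $\tau_x$, and then $\ord(D|\gamma)\ge X/N$. Lemma~\ref{valence} gives $X/N^3\ll w$.
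\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $0<\delta<1/20$ and let $Y$ be large. We consider primes $N\in(Y,2Y]$. Let $Q_1\asymp Y^{1/2-4\delta}$ be a power of $\ell$, and set $\rho=\lfloor Q_1/4\rfloor$.

Let $p$ be one of the $Z\gg Y^\delta/\log Y$ primes in $(Y^\delta,2Y^\delta]$. Apply \eqref{product} with modulus $Q_1p^2$, with $Q=\kappa Q_1$, and with $X=Cp^6Q_1^2$, where $C$ is a large constant. We obtain $\beta\le1/(2p^2)$, so at most $Q_1/2$ classes are empty. Choose a class modulo $p^2$ on which $p\,\|\,d(n)$. At least $Q_1/2$ of the classes modulo $Q_1p^2$ inside it are not empty. After discarding boundedly many indices, we obtain a set $\mathcal N_p$ of $\rho$ integers $n$, distinct modulo $Q_1$, with
\[
b(n)\not\equiv0,\qquad p\,\|\,d(n),\qquad 0<d(n)\le X_0,\quad\text{where }X_0\ll Y^{1-2\delta}.
\]

To find both quadratic characters among these indices we use a standard mean square argument. For odd $N$ define
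\[
S(N):=\sum_p\sum_{n\in\mathcal N_p}\leg{d(n)}N.
\]
If $n'\in\mathcal N_{p'}$ and $d(n)d(n')$ is a square, then $p'\mid d(n)$. This leaves at most $1/\delta$ choices of $p'$ for each $n$. When $d(n)d(n')$ is not a square we use the P\'olya--Vinogradov inequality. We obtain
\[
\sum_{\substack{N\le2Y\\N\text{ odd}}}S(N)^2\ll_\delta YZ\rho^2+Z^2\rho^2X_0\log Y.
\]
Therefore $|S(N)|\le Z\rho/2$ for all but $O_\delta(Y^{1-\delta}\log Y)$ odd $N\le2Y$.

Let $N\in(Y,2Y]$ be a prime which is not exceptional. It divides none of the numbers $d(n)$, so each sign occurs for at least a quarter of the terms of $S(N)$. For each sign, some $\mathcal N_p$ therefore contains at least $\rho/4$ elements with that sign. By Proposition~\ref{single}, every class modulo $N$ contains an index $n\ll N^{7/2+4\delta}$ with $b(n)\not\equiv0$. Thus $n_g(N,t)\ll N^{5/2+4\delta}$ for all $t$. We take $\delta<\epsilon/4$ and sum over dyadic ranges. The theorem follows with $\delta/2$ in place of $\delta$.
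\end{proof}

\section{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}
Write $g=\eta^BH$ with $H\in M_k^!(\Gamma_0(R),\chi)$. We claim that $F=g^\kappa$ is admissible of type (a).

If $\ell=2$, then $R$ is odd, so $k$ is an integer. Since $\eta^8$ is a form on $\Gamma(3)$, condition (1) holds. If $\ell=3$, then (1) holds because the theta multiplier and the multiplier of $\eta^3$ agree on $\Gamma(8)$. Since $\kappa$ is a power of $\ell$, we have
\[
F\equiv\sum a_g(n)\,q^{\kappa B/24+\kappa n}.
\]
The number $\nu=\kappa B/24$ is an $\ell$-adic unit because $\ell\nmid B$, and this gives (2). The pole at infinity has leading coefficient $1$, so (3) holds for some $K$ depending on $g$. Finally, $F$ is an eigenvector for $\Gamma_0(R)$.

The arguments of Sections~3 and~4 now apply to this fixed $F$, with $b(n)=a_g(n)$, for all moduli prime to $R$. This proves Theorem~\ref{thm3}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
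Let $R'$ be the largest divisor of $R$ prime to $\ell$. Replacing each factor $\eta(\ell^sdz)$, where $\ell\nmid d$, by $\eta(dz)^{\ell^s}$ changes neither $B$ nor the reduction of $g$. As shown in the proof of \cite[Corollary 4]{AK}, the resulting eta-quotient lies in $\mathcal S(B,k,R'^{\,4},\chi)$ for some $k$ and $\chi$. Its leading term is $q^{B/24}$, so Theorem~\ref{thm3} applies.
\end{proof}

\end{document}
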